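# Induced Matchings Characterize the Communication Complexity of Set-Intersection Join Size Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Alice and Bob each hold $n$ subsets of $[n]$. They want to estimate, within relative error $\varepsilon$, how many pairs consisting of one set from each player intersect. This number is the size of their set-intersection join, or equivalently the number of nonzero entries in a Boolean matrix product. The best known bounds on the communication required are $\Omega(n/\varepsilon^{2/3})$ [Van Gucht, Williams, Woodruff and Zhang, PODS 2015] and $\widetilde O(n/\varepsilon)$ [Woodruff and Zhang, PODS 2018].

We determine the exponent of $1/\varepsilon$, and show that the remaining subpolynomial factor is controlled by graphs with many large induced matchings. Let $\rho$ be the least number such that some bipartite graph with $k=\lceil1/\varepsilon\rceil$ vertices per side is the union of $k/\rho$ disjoint induced matchings of size $k/\rho$. It is known that $\omega(1)\le\rho\le2^{O(\sqrt{\log k})}$.

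- For $\varepsilon\ge1/n$, every protocol needs $\Omega(n/(\varepsilon\rho^3))=n/\varepsilon^{1-o(1)}$ bits, however many rounds it uses.
- For $\varepsilon\ge n^{-0.9}$, there is a protocol with $\widetilde O(n/(\varepsilon\rho^{1/7}))$ bits.

Both bounds also hold, with no logarithmic factors, for estimating the probability that two random sets intersect within additive error $\varepsilon$. That problem therefore has complexity $n/\varepsilon^{1-o(1)}$, and yet $o(n/\varepsilon)$.

Our protocols adapt an idea that Fan and Shin used for edge counting: cover almost all edges by the endpoints of a matching, and sample the rest. The lower bound is built from the only graphs on which this fails.

## 1 Introduction

The cost of a database query plan depends on the sizes of its intermediate results, so these sizes are estimated before the results are computed. Suppose that one site stores sets $A_1,\dots,A_n\subseteq[n]$ and another stores sets $B_1,\dots,B_n\subseteq[n]$. Their *set-intersection join* is
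$$J:=\{(i,j):A_i\cap B_j\neq\varnothing\}.$$
It is the composition of two binary relations, and also the support of a product of two $n\times n$ Boolean matrices.

Van Gucht, Williams, Woodruff and Zhang [VWWZ15] studied the communication needed to estimate $|J|$ within relative error $\varepsilon$. They showed that one-way protocols need $\widetilde\Theta(n/\varepsilon^2)$ bits, and that interactive protocols need $\Omega(n/\varepsilon^{2/3})$ bits. Woodruff and Zhang [WZ18] then gave a two-round protocol with $\widetilde O(n/\varepsilon)$ bits. To our knowledge, the gap between the exponents $2/3$ and $1$ has remained open. Can further interaction reduce the cost polynomially below $n/\varepsilon$?

We show that it cannot. Our starting point is to view $|J|$ as the edge count of a graph that neither player knows. Fan and Shin [FS26] recently showed that the cost of counting edges from random edge samples is governed by the matching number, because the endpoints of a maximum matching touch every edge. In our setting, such a cover determines which membership bits have to be sent. For each element of the universe, the players only need to discuss a vertex cover of the pairs that this element might still join. We prove that these covers can be made small unless the undecided pairs contain many large *induced* matchings. Conversely, any graph with many large induced matchings yields a hard instance. Such graphs exist by a construction of Ruzsa and Szemerédi [RS78], and this settles the exponent.

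### 1.1 Problem Definition and Communication Model

The players have shared and private randomness and unbounded computational power. They may use any number of rounds. The cost of a protocol is the largest number of bits it exchanges, and Bob's output must be correct with probability at least $2/3$ on every input. We consider two quantities.

- $R(n,\varepsilon)$ is the least cost of computing a number between $(1-\varepsilon)|J|$ and $(1+\varepsilon)|J|$.
- $R^+(n,\varepsilon)$ is the least cost of the following task. Alice holds a distribution $p$ on subsets of $[n]$ and Bob holds a distribution $q$. They must estimate $\mathbb P_{x\sim p,\,y\sim q}[x\cap y\ne\varnothing]$ within additive error $\varepsilon$.

We write $\operatorname{Int}(x,y):=\mathbf 1[x\cap y\neq\varnothing]$. We identify a bipartite graph with its edge set, and call the vertices on its two sides *rows* and *columns*. The notation $\widetilde O$ hides powers of $\log n$, and $\log$ has base two.

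A matching $M$ in a graph is *induced* if no edge outside $M$ joins two endpoints of $M$. Let $\iota(k)$ be the largest $r$ such that some bipartite graph with $k$ vertices per side is the edge-disjoint union of $r$ induced matchings of size $r$. Define
$$\rho(k):=k/\iota(k).$$
We use three properties of this function, explained in Appendix A:
$$\rho(k)\to\infty,\qquad \rho(k)\le 2^{O(\sqrt{\log k})},\qquad \rho(gk)\ge\rho(k)/g\ \text{ for integers }g\ge1.\tag{1}$$
Throughout, $\rho_\varepsilon:=\rho(\lceil1/\varepsilon\rceil)$, and $\varepsilon_0>0$ is a sufficiently small absolute constant.

### 1.2 Our Results

Table 1 compares our bounds with earlier ones.

| Result | Error | Upper bound | Lower bound |
|---|---|---|---|
| Van Gucht et al. [VWWZ15] | relative | $\widetilde O(n/\varepsilon^2)$ | $\Omega(n/\varepsilon^{2/3})$ |
| Woodruff and Zhang [WZ18] | relative | $\widetilde O(n/\varepsilon)$ | — |
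| **This work** | relative | $\widetilde O(n/(\varepsilon\rho_\varepsilon^{1/7}))$ | $\Omega(n/(\varepsilon\rho_\varepsilon^3))$ |
| Gopalan et al. [GMRSW25] | additive | $O(n/\varepsilon)$ | — |
| **This work** | additive | $O(n/(\varepsilon\rho_\varepsilon^{1/7}))$ | $\Omega(n/(\varepsilon\rho_\varepsilon^3))$ |

*Table 1. Bits of communication for interactive protocols. Our upper bounds assume $\varepsilon\ge n^{-0.9}$, and our lower bounds assume $\varepsilon\ge1/n$.*

**Estimating the join size.** We begin with the protocol.

**Theorem 1.1.** *For $n^{-0.9}\le\varepsilon\le\varepsilon_0$, we have $R(n,\varepsilon)=\widetilde O\big(n/(\varepsilon\rho_\varepsilon^{1/7})\big)$.*

Our main result is the accompanying lower bound.

**Theorem 1.2.** *For $1/n\le\varepsilon\le\varepsilon_0$,*
$$R(n,\varepsilon)=\Omega\!\left(\frac{n}{\varepsilon\rho_\varepsilon^3}\right)\ \ge\ \frac{n}{\varepsilon\cdot2^{O(\sqrt{\log(1/\varepsilon)})}}.$$

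Thus the two-round protocol of [WZ18] has the optimal exponent. For $\varepsilon<1/n$, monotonicity gives $R(n,\varepsilon)\ge n^{2-o(1)}$, while $n^2$ bits always suffice.

The best lower bound on $\rho(k)$ that we know is $2^{\Omega(\log^*k)}$, which follows from [Fox11]. Theorem 1.1 is therefore not an unconditional improvement on [WZ18]. Its role is to show that the subpolynomial factor in Theorem 1.2 belongs to the problem. The two theorems immediately give the following equivalence.

**Corollary 1.3.** *Fix $0<\delta\le0.9$. Then $R(n,n^{-\delta})\ge n^{1+\delta}/(\log n)^{O(1)}$ if and only if $\rho(k)\le(\log k)^{O(1)}$.*

**Estimating the intersection probability.** With additive error our protocol loses no logarithms, and it does improve on the earlier bound unconditionally.

**Theorem 1.4.** *For $n^{-0.9}\le\varepsilon\le\varepsilon_0$, we have $R^+(n,\varepsilon)=O\big(n/(\varepsilon\rho_\varepsilon^{1/7})\big)$. In particular, $R^+(n,\varepsilon)=o(n/\varepsilon)$ as $\varepsilon\to0$ in this range.*

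**Theorem 1.5.** *For $1/n\le\varepsilon\le\varepsilon_0$, we have $R^+(n,\varepsilon)=\Omega\big(n/(\varepsilon\rho_\varepsilon^3)\big)$.*

### 1.3 Technical Overview

**The cost of a sampled grid.** After a correction for row and column effects, a $K\times K$ grid of sampled sets determines the intersection probability up to error $O(1/K)$. Evaluating the grid directly costs $n$ bits per set, which explains the rate $n/\varepsilon$. To do better, the players must evaluate most of the grid while exchanging $o(K)$ bits per element of the universe.

**Protocols from matching endpoints.** One algorithm of Fan and Shin [FS26, Section 2.2] accounts for almost all edges through the endpoints of a matching, and estimates a correction by sampling. We follow this plan with a separate cover for each element $u$.

A short exchange first confines the undecided pairs that $u$ might join to a publicly known sparse graph $G_u$. In a sparse graph, every large matching contains a large induced matching. The players move large induced matchings into an exceptional set $H$ until none remain. The definition of $\rho$ forces $H$ to be small. Each graph $G_u\setminus H$ now has a small matching number, so it is resolved by the membership bits of a small cover. Finally, the contribution of $H$ is estimated from a smaller sample.

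**Lower bounds from the exceptional set.** The protocol saves nothing if $H$ fills much of the grid, so we start from a graph of this kind. We place an independent instance of set disjointness on each edge. All edges of one induced matching can share a group of elements without disturbing any other edge. With about $k$ matchings of size about $k$, we fit about $k^2$ instances of length $n/k$ into $[n]$. Relative error $1/k$ then determines the number of intersecting instances up to its square root. This is as hard as solving all of them, and costs about $nk$ bits.

### 1.4 Further Related Work

**Distributed estimation.** Gopalan, Meka, Raghavendra, Singhal and Wigderson [GMRSW25] study the estimation of $\mathbb E f(x,y)$ for general $f$, and give a debiasing protocol whose cost is linear in $1/\varepsilon$. We use that idea twice in Algorithm 2. Our reduction from relative to additive error starts from the size sketches of Cohen [Coh97].

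**Induced matchings.** Ruzsa–Szemerédi graphs are a standard source of communication and streaming lower bounds [GKK12, AR20]. Algorithms whose cost improves when such graphs are scarce are known for Boolean matrix multiplication [BW12] and for approximate matching [ABKL23, BG24]. The first phase of Algorithm 1 is an interactive form of the container argument of Kleitman and Winston [KW82].

**Sums of disjointness instances.** Woodruff and Zhang [WZ14] proved a linear lower bound for approximating the number of intersecting instances among many. Sawettamalya and Yu [SY26] recently proved general composition theorems of this type. Lemma 3.1 is a version of this known fact, and we include a proof for the parameters we need.

## 2 Protocols for Join Size Estimation

### 2.1 Computing Almost All of the Join via Matching Endpoints

Suppose that Alice holds $A_1,\dots,A_K\subseteq[n]$ and Bob holds $B_1,\dots,B_K\subseteq[n]$. For $u\in[n]$, let
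$$S_u:=\{i:u\in A_i\},\qquad T_u:=\{j:u\in B_j\}.$$
Their join is $J=\bigcup_u S_u\times T_u$. Algorithm 1 maintains a public graph $Z$ of pairs not yet known to lie in $J$. We write $N_Z(i)$ for the neighborhood of row $i$ in $Z$. All ties are broken by a fixed rule.

> **Algorithm 1. Computing the join outside a small set**
>
> 1. Set $\Delta\gets\lceil\rho(K)^{1/2}\rceil$, $r\gets\iota(K)+1$, $Z\gets[K]^2$, and $T'_u\gets[K]$ for all $u$.
> 2. For $u=1,\dots,n$ and $i=1,\dots,K$, if $i\in S_u$ and $|N_Z(i)\cap T'_u|\ge\Delta$, do the following.
>    - Alice announces $i$, and Bob lists $N_Z(i)\cap T_u$.
>    - Remove the unlisted members of $N_Z(i)$ from $T'_u$.
>    - Remove $(i,j)$ from $Z$ for each listed $j$.
> 3. For each $u$, set $S'_u\gets\{i:|N_Z(i)\cap T'_u|<\Delta\}$ and $G_u\gets Z\cap(S'_u\times T'_u)$.
> 4. Set $H\gets\varnothing$. While some $G_u\setminus H$ contains $r$ edges that form an induced matching of $Z$, add these edges to $H$.
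> 5. For each $u$, let $C_u$ be the set of endpoints of a maximum matching of $G_u\setminus H$. Alice reveals which rows of $C_u$ lie in $S_u$. Bob reveals which columns of $C_u$ lie in $T_u$.
> 6. For each $u$, each player marks the pairs of $G_u\setminus H$ that they now know to lie in $S_u\times T_u$. Each player sends one $K\times K$ table containing all of their marks.
> 7. Return $H$, and the set of pairs that are marked or lie outside $Z$.

Steps 3 and 4 use only public information and need no communication. In Step 5, every edge of $G_u\setminus H$ has an endpoint in $C_u$. Once the bit of that endpoint is revealed, the other player can decide whether $u$ joins the pair.

**Lemma 2.1.** *Algorithm 1 returns a set $H$ with $|H|\le2K^2/\rho(K)^2$, together with $J\setminus H$. Its cost is $O\big(nK\rho(K)^{-1/3}+K^2\log(2K)\big)$.*

The proof is in Appendix B.

### 2.2 Estimating the Intersection Probability

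The reduction in Section 2.3 needs functions of several intersections. Fix $w\ge1$ and $\phi:\{0,1\}^w\to[0,1]$. For $w$-tuples $x,y$ of subsets of $[n]$, define
$$f(x,y):=\phi\big(\operatorname{Int}(x^1,y^1),\dots,\operatorname{Int}(x^w,y^w)\big).$$
We extend functions of two arguments bilinearly to signed measures. Thus $f(p,q)=\mathbb E_{x\sim p,\,y\sim q}f(x,y)$.

> **Algorithm 2. Estimating $f(p,q)$ with error $O(1/k)$**
>
> 1. Set $g\gets\lfloor\rho(k)^{1/7}\rfloor$, $K\gets gk$ and $s\gets\lceil wk/g\rceil$.
> 2. Alice privately draws $x_1,\dots,x_K\sim p$, with empirical distribution $P$. Bob privately draws $y_1,\dots,y_K\sim q$, with empirical distribution $Q$.
> 3. Run Algorithm 1 on each of the $w$ components of these samples. Let $H$ be the union of the exceptional sets, and set $\Theta_1\gets K^{-2}\sum_{(i,j)\notin H}f(x_i,y_j)$.
> 4. Let $F(i,j):=\mathbf 1[(i,j)\in H]\,f(x_i,y_j)$, and let $\mu$ be uniform on $[K]$. Publicly draw $s$ rows and $s$ columns independently from $\mu$, with empirical distributions $\alpha$ and $\beta$. The players exchange the tuples at these indices and set
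> $$\Theta_2\gets F(\alpha,\mu)+F(\mu,\beta)-F(\alpha,\beta).$$
> 5. The players exchange $s$ fresh samples each from $p$ and $q$, with empirical distributions $\hat p$ and $\hat q$. Set
> $$\Theta_3\gets f(\hat p,\,q-Q)+f(p-P,\,\hat q).$$
> 6. Return $\Theta_1+\Theta_2+\Theta_3$.

Each term in Steps 4 and 5 can be evaluated by one player alone. The sum $\Theta_1+\Theta_2$ estimates the grid average $f(P,Q)$. The term $\Theta_3$ cancels the first-order error caused by replacing $p,q$ with $P,Q$.

**Proposition 2.2.** *For every integer $k\ge2$, averaging a constant number of runs of Algorithm 2 estimates $f(p,q)$ within additive error $1/k$ with probability at least $2/3$. The cost is*
$$O\big(w^2\,(nk\,\rho(k)^{-1/7}+k^{2.01})\big).$$

The proof is in Appendix C.

*Proof of Theorem 1.4.* Take $w=1$, $f=\operatorname{Int}$ and $k=\lceil1/\varepsilon\rceil$. Since $k=O(n^{0.9})$ and $\rho(k)=k^{o(1)}$, the term $k^{2.01}$ is $O(nk\rho(k)^{-1/7})$. The last assertion follows from $\rho(k)\to\infty$. ∎

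### 2.3 From Additive to Relative Error

*Proof of Theorem 1.1.* Let $d_i=|\bigcup_{u\in A_i}T_u|$ be the degree of row $i$ in $J$, so that $|J|=\sum_id_i$.

Bob first sends a minimum-hash sketch of every set $T_u$. These sketches have $O(\log^2n)$ bits, can be merged under unions, and give the size of a union within a factor of two with failure probability at most $1/(100n)$ [Coh97]. With probability at least $0.99$, Alice thus obtains numbers $\tilde d_i\in[d_i,2d_i]$ for all $i$. Assume that this happens.

Alice groups the rows of positive degree into $O(\log n)$ classes $I_a:=\{i:2^{a-1}<\tilde d_i\le2^a\}$ and announces their sizes. It suffices to estimate the average degree $\bar d$ of each nonempty class within relative error $\varepsilon$.

Fix a class $I_a$ and put $\lambda:=2^{-a-1}$. Then $1/8<\lambda d_i\le1/2$ for all $i\in I_a$. Let $Y$ contain each column independently with probability $1-e^{-\lambda}$, and let $B_Y:=\bigcup_{j\in Y}B_j$. For $i\in I_a$,
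$$\pi_i:=\mathbb P[A_i\cap B_Y\ne\varnothing]=1-e^{-\lambda d_i}<\tfrac12,
\qquad\text{and hence}\qquad
\lambda d_i=\sum_{\ell\ge1}\frac{\pi_i^\ell}{\ell}.$$

Set $w:=\lceil\log(32/\varepsilon)\rceil$. Let $p$ be the law of $(A_i,\dots,A_i)$ for a uniform $i\in I_a$. Let $q$ be the law of $(B_{Y_1},\dots,B_{Y_w})$ for independent copies $Y_1,\dots,Y_w$ of $Y$. Define
$$\phi(z):=\frac1w\sum_{\ell=1}^w\frac{z_1\cdots z_\ell}{\ell}\in[0,1].$$
Then $w\,f(p,q)$ is the average over $I_a$ of the first $w$ terms of the series above. Therefore
$$|w\,f(p,q)-\lambda\bar d|\le2^{-w}\le\varepsilon/32.$$

Apply Proposition 2.2 with $k:=32w\lceil1/\varepsilon\rceil$. It estimates $\lambda\bar d$ within $\varepsilon/16$ in total, which is less than $\varepsilon\lambda\bar d$. Taking the median of $O(\log n)$ repetitions makes all classes succeed together with probability at least $0.99$.

By (1), $\rho(k)\ge\rho_\varepsilon/(32w)$, and $w=O(\log n)$. The total cost is therefore $\widetilde O(n/(\varepsilon\rho_\varepsilon^{1/7})+\varepsilon^{-2.01})$. The second term is absorbed by the first when $\varepsilon\ge n^{-0.9}$. ∎

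## 3 Lower Bounds for Join Size Estimation

**Lower bound strategy.** We reduce from the following problem. Alice holds $x_1,\dots,x_N\subseteq[b]$, Bob holds $y_1,\dots,y_N\subseteq[b]$, and they want to estimate
$$\sigma(x,y):=\sum_{e=1}^N\operatorname{Int}(x_e,y_e).$$

**Lemma 3.1.** *There is a constant $N_0$ such that, for all $N\ge N_0$ and $b\ge1$, estimating $\sigma(x,y)$ within additive error $\sqrt N/8$ requires $\Omega(Nb)$ bits.*

The proof is in Appendix D. We now fit these $N$ instances into a universe much smaller than $Nb$.

### 3.1 Overlaid Induced Matchings

**Construction of overlaid induced matchings.** Let $G$ be a bipartite graph with $k_1\le n/2$ rows, $k_2\le n$ columns and $N$ edges. Suppose that its edges are partitioned into $t\le n/2$ induced matchings $M_1,\dots,M_t$. Put $b:=\lfloor n/(2t)\rfloor$, so that $b\ge n/(4t)$. Index the $N$ instances by the edges of $G$.

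Inside $[n]$, reserve disjoint groups $U_1,\dots,U_t$ of $b$ elements each, and $k_1$ further elements $z_1,\dots,z_{k_1}$. Identify each group with $[b]$. The players define their sets without communication.

- For each edge $e=(i,j)\in M_\ell$, set $A_i\cap U_\ell:=x_e$ and $B_j\cap U_\ell:=y_e$. This is well defined because $M_\ell$ is a matching. The set of a vertex not covered by $M_\ell$ has no element of $U_\ell$.
- Alice puts $z_i$ into $A_i$ only. Bob puts $z_i$ into $B_j$ exactly when $(i,j)\notin G$.

There are no other memberships. In particular, the sets $A_i$ for $i>k_1$ and $B_j$ for $j>k_2$ are empty.

**Lemma 3.2.** *The construction satisfies $|J|=k_1k_2-N+\sigma(x,y)$. Consequently, if $N\ge N_0$ and $\varepsilon k_1k_2\le\sqrt N/8$, then both $R(n,\varepsilon)$ and $R^+(n,\varepsilon)$ are $\Omega(Nn/t)$.*

*Proof.* Each of the $k_1k_2-N$ nonedges $(i,j)$ of $G$ belongs to $J$, because $z_i\in A_i\cap B_j$.

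Now let $e=(i,j)\in M_\ell$. The sets $A_i$ and $B_j$ share none of the elements $z_1,\dots,z_{k_1}$. If they shared an element of $U_{\ell'}$ with $\ell'\ne\ell$, then $M_{\ell'}$ would cover both $i$ and $j$. The edge $e$ would then contradict the assumption that $M_{\ell'}$ is induced. Hence $A_i\cap B_j=x_e\cap y_e$, which proves the formula.

Since $|J|\le k_1k_2$, an estimate of $|J|$ with relative error $\varepsilon$ gives $\sigma(x,y)$ within additive error $\varepsilon k_1k_2$. So does an estimate of the intersection probability with additive error $\varepsilon$, when $p$ and $q$ are uniform over the first $k_1$ and $k_2$ sets. Lemma 3.1 gives the bound $\Omega(Nb)=\Omega(Nn/t)$. ∎

If $G$ is a single perfect matching of size $k$, the condition allows $\varepsilon=\Theta(k^{-3/2})$. The lemma then gives the earlier rate $n/\varepsilon^{2/3}$. With many matchings, the same elements support a nearly quadratic number of instances.

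### 3.2 Choosing the Parameters

*Proof of Theorems 1.2 and 1.5.* Put $k:=\lceil1/\varepsilon\rceil\le n$, $r:=\iota(k)$ and $\rho:=k/r$. Take a graph with $k$ vertices per side that is the union of $r$ disjoint induced matchings of size $r$. Let $G$ keep all $k_2:=k$ columns, and only the
$$k_1:=\left\lfloor\frac{k}{256\rho^2}\right\rfloor$$
rows of largest degree. Its edges are partitioned into $t:=r$ induced matchings, some possibly empty. Their number satisfies
$$N\ \ge\ \frac{k_1r^2}{k}=\frac{k_1k}{\rho^2}\ \ge\ 256k_1^2.$$
Since $\varepsilon k\le2$, it follows that $\varepsilon k_1k_2\le2k_1\le\sqrt N/8$.

By (1), for small enough $\varepsilon_0$ we have $\rho\ge2$, $k_1\ge k/(512\rho^2)$ and $N\ge N_0$. In particular, $t\le n/2$ and $k_1\le n/2$. Lemma 3.2 now gives the lower bound
$$\Omega\!\left(\frac{Nn}{r}\right)=\Omega\!\left(\frac{nk_1}{\rho}\right)=\Omega\!\left(\frac{n}{\varepsilon\rho^3}\right).$$
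The explicit bound in Theorem 1.2 follows from $\rho\le2^{O(\sqrt{\log k})}$. ∎

## 4 Conclusion

Estimating the size of a set-intersection join requires $n/\varepsilon^{1-o(1)}$ bits for $\varepsilon\ge1/n$, so the exponent achieved by Woodruff and Zhang is optimal. For $\varepsilon\ge n^{-0.9}$, the possible saving over $n/\varepsilon$ is polynomially related to the Ruzsa–Szemerédi ratio $\rho$, up to logarithmic factors. With additive error, the same relation holds up to constant factors.

**Future work.** The powers $1/7$ and $3$ of $\rho$ do not match, and we have not optimized them. It would also be interesting to treat collections with many more than $n$ sets when $\varepsilon$ is far below $1/n$. In that regime there are too few elements to give each induced matching its own group.

## A Omitted Details on Induced Matchings

We justify the three statements in (1).

**Divergence.** Ruzsa and Szemerédi [RS78] proved that a graph on $v$ vertices that is the union of at most $v$ induced matchings has $o(v^2)$ edges. Hence $\iota(k)^2=o(k^2)$, and $\rho(k)\to\infty$.

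**The upper bound.** We recall their construction. Let $h:=\lfloor k/3\rfloor$. By [Beh46], there is a set $S\subseteq[h]$ of size $h\,2^{-O(\sqrt{\log h})}$ with no nontrivial three-term arithmetic progression. For $a\in[h]$, let
$$M_a:=\{(a+s,\,a+2s):s\in S\}\subseteq[k]^2.$$
These matchings are disjoint, since an edge determines $s$ and $a$. Suppose that an edge $(a'+s'',a'+2s'')$ joins the endpoints $a+s$ and $a+2s'$ of $M_a$. Subtracting coordinates gives $s+s''=2s'$. Hence $s=s'=s''$, and the edge lies in $M_a$. So every $M_a$ is induced. Keeping $|S|$ of the matchings shows that $\iota(k)\ge|S|$.

**Rescaling.** Take a graph witnessing $r=\iota(gk)$, and split each side into $g$ parts of size $k$. Put $r':=\lceil r/g^2\rceil$. Each matching has at least $r'$ edges between some row part and some column part. At least $r'$ matchings do so for the same pair of parts. Keep $r'$ of these matchings, and $r'$ edges of each between those parts. They remain induced, so $\iota(k)\ge\iota(gk)/g^2$. This is equivalent to $\rho(gk)\ge\rho(k)/g$.

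## B Analysis of Algorithm 1

We prove Lemma 2.1. Write $\rho:=\rho(K)$, and note that $1\le\Delta\le K$.

**Correctness.** Step 2 removes from $Z$ only pairs in $J$, and removes from $T'_u$ only columns outside $T_u$. Thus $[K]^2\setminus Z\subseteq J$ and $T_u\subseteq T'_u$.

Consider a row $i\in S_u$. If it is announced for $u$, it is left with no neighbor in $T'_u$. Otherwise it has fewer than $\Delta$ such neighbors when it is examined. Both $Z$ and $T'_u$ only shrink, so $S_u\subseteq S'_u$ in Step 3.

Let $(i,j)\in J\setminus H$. If this pair is outside $Z$, it is returned. Otherwise choose $u$ with $(i,j)\in S_u\times T_u$. The pair is an edge of $G_u\setminus H$, so one of its endpoints lies in $C_u$. If that endpoint is $i$, Bob learns that $i\in S_u$ and marks the pair. If it is $j$, Alice marks the pair. Conversely, every returned pair lies in $J$, and none lies in $H$.

**The exceptional set.** The matchings chosen in Step 4 are disjoint and induced in $Z$. They are therefore induced in their own union. Each has size $r=\iota(K)+1$, so the definition of $\iota$ allows at most $r-1$ of them. Hence
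$$|H|\le\iota(K)\,(\iota(K)+1)\le2K^2/\rho^2.$$

**The size of the covers.** We claim that after Step 4, no graph $G_u\setminus H$ has a matching $M$ of size $2\Delta r$. Suppose that one does. Say that two edges of $M$ *conflict* if an edge of $Z$ joins an endpoint of one to an endpoint of the other. Such an edge of $Z$ belongs to $G_u$, and every row has degree less than $\Delta$ in $G_u$. There are thus at most $(\Delta-1)|M|$ conflicts.

The conflict graph has average degree at most $2\Delta-2$. By Turán's theorem, it has an independent set of size at least $|M|/(2\Delta-1)\ge r$. These edges form an induced matching of $Z$, contradicting the end of Step 4. Therefore $|C_u|<4\Delta r$.

**Communication.** Each announcement in Step 2 deletes at least $\Delta$ items in total from $Z$ and $T'_u$. There are therefore at most $(nK+K^2)/\Delta$ announcements.

For each $u$, Alice encodes a row by its distance $\ell$ from the previously announced row. She sends $\lfloor\ell/\Delta\rfloor$ in unary and the remainder in binary, using $O(\ell/\Delta+\log(2\Delta))$ bits. She ends the scan by announcing $K+1$. The distances for one $u$ sum to $K+1$, so her total cost is
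$$O\!\left(\frac{nK+K^2}{\Delta}\log(2\Delta)\right).$$

Bob lists each pair at most once. His replies cost $O(K^2\log(2K))$ bits, plus $O(1)$ bits per announcement. Step 5 costs at most $4n\Delta r=O(nK/\sqrt\rho)$ bits, and Step 6 costs $2K^2$ bits. Since $\log(2\Delta)/\Delta=O(\rho^{-1/3})$, the lemma follows. ∎

## C Analysis of Algorithm 2

The analysis rests on the variance calculation behind the debiasing protocol of [GMRSW25].

**Lemma C.1.** *Let $f$ be a real function on a finite product set. Let $\hat p$ and $\hat q$ be the empirical distributions of $s$ samples from $p$ and $s'$ samples from $q$, all independent. Then $f(\hat p-p,\hat q-q)$ has mean zero and second moment at most $\mathbb E_{p\times q}[f^2]/(ss')$.*

*Proof.* Put $\bar f(x,y):=f(x,y)-f(x,q)-f(p,y)+f(p,q)$. The quantity in question is the average of $\bar f$ over the $ss'$ pairs of samples. The function $\bar f$ has mean zero in each argument when the other is fixed. Distinct terms of the average are therefore uncorrelated, even if they share a sample. Finally, $\bar f$ is an orthogonal projection of $f$ in $L^2(p\times q)$, so $\mathbb E\bar f^2\le\mathbb Ef^2$. ∎

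*Proof of Proposition 2.2.* By (1), $\rho(K)\ge\rho(k)/g\ge g^6$. Lemma 2.1 then gives $|H|\le2wK^2/g^{12}$.

**Accuracy.** We have $\Theta_1+F(\mu,\mu)=f(P,Q)$ and
$$\Theta_2=F(\mu,\mu)-F(\alpha-\mu,\beta-\mu).$$
Expanding by bilinearity gives
$$
\begin{aligned}
\Theta_1+\Theta_2+\Theta_3-f(p,q)
={}&f(P-p,Q-q)-f(\hat p-p,Q-q)\\
&-f(P-p,\hat q-q)-F(\alpha-\mu,\beta-\mu).
\end{aligned}
$$
Apply Lemma C.1 to each term, conditioning on the grid samples for the last one. All four terms have mean zero. Their second moments are at most
$$\frac1{K^2},\qquad\frac1{Ks},\qquad\frac1{Ks},\qquad\frac{|H|}{K^2s^2}\le\frac{2w}{g^{12}s^2},$$
respectively. Each of these is at most $2/k^2$, so one run is unbiased and has variance at most $32/k^2$.

By Chebyshev's inequality, the average of $400$ runs has error at most $1/(2k)$ with probability at least $2/3$. Alice sends her two real terms per run with $O(\log k)$ bits each, so that rounding adds at most $1/(2k)$ to the error.

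**Communication.** Each of the $w$ calls to Algorithm 1 costs
$$O\big(nK/g^2+K^2\log(2K)\big)=O\big(nk/g+k^{2.01}\big),$$
because $g=k^{o(1)}$. Steps 4 and 5 send $4s$ tuples of $wn$ bits each, which costs $O(w^2nk/g)$. Since $g\ge\rho(k)^{1/7}/2$, the stated bound follows. ∎

## D Analysis of the Sum of Intersections

We prove Lemma 3.1. A transcript $\Pi$ includes the shared random coins, and $I$ denotes mutual information in bits. We use two published results.

**Gap Hamming distance [BGPW16].** There are constants $c_0,\delta_0>0$ with the following property for all large $m$. Suppose that a protocol on inputs $X,Y\in\{0,1\}^m$ distinguishes Hamming distance at least $m/2+\sqrt m$ from Hamming distance at most $m/2-\sqrt m$, with error probability at most $\delta_0$ on each such input. Then $I(\Pi;X,Y)\ge c_0m$ when $X$ and $Y$ are independent and uniform. The cited bound is for internal information cost, which is at most $I(\Pi;X,Y)$.

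**Hellinger distance [BJKS04].** Let $h^2(P,Q):=\frac12\sum_\pi(\sqrt{P(\pi)}-\sqrt{Q(\pi)})^2$. Then $h$ is a metric, and $h^2$ is convex in each argument. If $U$ is a uniform bit and $\Pi\sim P_U$, then $I(\Pi;U)\ge h^2(P_0,P_1)$. If $P_{uv}$ is the law of the transcript of a protocol on one-bit inputs $u,v$, then $h(P_{00},P_{11})=h(P_{01},P_{10})$.

**Information about one coordinate.** The next lemma compares a coordinate where an intersection is possible with one where it is not.

**Lemma D.1.** *Consider a protocol with one-bit inputs. Let $I_*$, $I_A$ and $I_B$ be the mutual information between the transcript and the input pair when that pair is uniform on $\{0,1\}^2$, on $\{00,10\}$ and on $\{00,01\}$, respectively. Then $I_*\le210(I_A+I_B)$.*

*Proof.* Put $h_A:=h(P_{00},P_{10})$ and $h_B:=h(P_{00},P_{01})$. We have $h(P_{00},P_{11})=h(P_{01},P_{10})\le h_A+h_B$. Hence any two of the four laws are within distance $2(h_A+h_B)$.

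Let $\bar P$ be their average. Convexity gives $h^2(P_{uv},\bar P)\le8(h_A^2+h_B^2)\le8(I_A+I_B)$. Since $P_{uv}\le4\bar P$,
$$D_{\mathrm{KL}}(P_{uv}\,\|\,\bar P)\le(\log e)\sum_\pi\frac{(P_{uv}(\pi)-\bar P(\pi))^2}{\bar P(\pi)}\le18(\log e)\,h^2(P_{uv},\bar P).$$
The average of the left side over $u,v$ is $I_*$, and $144\log e<210$. ∎

*Proof of Lemma 3.1.* Take a protocol for estimating $\sigma$. By taking the median of a constant number of runs, reduce its error probability to $\delta_0$. Let $c$ be the resulting cost.

**The input distribution.** Represent the sets by bits $X_{ej},Y_{ej}$ for $e\in[N]$ and $j\in[b]$, and put $W_{ej}:=(X_{ej},Y_{ej})$. Draw the following variables independently.

- For each $e$, let $L_e=0$ with probability $1/2$, and otherwise let $L_e$ be uniform in $[b]$.
- For each $(e,j)$, let $D_{ej}$ name a uniformly random player.

Call $(e,j)$ *active* if $L_e=j$. Given $(L,D)$, all input bits are independent. At an active coordinate, both bits are uniform. At any other coordinate, the bit of the player named by $D_{ej}$ is uniform and the other bit is zero.

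Let $W_{\mathrm{act}}$ consist of the bits at active coordinates. We bound $I(\Pi;W_{\mathrm{act}}\mid L,D)$ from both sides.

**The active coordinates reveal much information.** With probability at least $1/2$, the number $m$ of active coordinates is at least $N/4$. Fix any such value of $(L,D)$.

Given $X',Y'\in\{0,1\}^m$, the players put these bits in the active coordinates, fill the others using private coins, and run the protocol. Only active coordinates can intersect, and each instance has at most one of them. Hence $\sigma=|X'\wedge Y'|$, and Bob learns this value within $\sqrt N/8\le\sqrt m/4$.

Alice now sends $|X'|$. Bob can then compute the Hamming distance $|X'|+|Y'|-2|X'\wedge Y'|$ within $\sqrt m/2$, and he announces the answer to the gap problem. These last messages add $O(\log N)$ bits of information. By [BGPW16], for the fixed value of $(L,D)$ we have $I(\Pi;W_{\mathrm{act}})\ge c_0N/4-O(\log N)$. Averaging gives
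$$I(\Pi;W_{\mathrm{act}}\mid L,D)=\Omega(N)\tag{2}$$
for $N\ge N_0$.

**The active coordinates receive a small share of the communication.** Order the coordinates lexicographically, and let $W_{<ej}$ denote the bits at coordinates before $(e,j)$. Write $L_{-e}$ for $L$ without $L_e$. Define
$$
\begin{aligned}
a_{ej}&:=I(\Pi;W_{ej}\mid W_{<ej},L_{-e},D,\ L_e=0),\\
a^*_{ej}&:=I(\Pi;W_{ej}\mid W_{<ej},L_{-e},D,\ L_e=j).
\end{aligned}
$$
Since $\mathbb P[L_e=0]=1/2$, the chain rule gives
$$\tfrac12\sum_{e,j}a_{ej}\le I(\Pi;W\mid L,D)\le c.\tag{3}$$

Next apply the chain rule to the active coordinates alone. Given $(L,D)$, the coordinates are independent. Conditioning a term on the earlier inactive coordinates as well can therefore only increase it. Since $\mathbb P[L_e=j]=1/(2b)$, we obtain
$$I(\Pi;W_{\mathrm{act}}\mid L,D)\le\frac1{2b}\sum_{e,j}a^*_{ej}.\tag{4}$$

It remains to compare $a^*_{ej}$ with $a_{ej}$. The joint law of $L_{-e}$, $D$ and all coordinates other than $(e,j)$ is the same under $L_e=0$ and under $L_e=j$. Fix $W_{<ej}$, $L_{-e}$ and all entries of $D$ except $D_{ej}$. The players can generate all later coordinates with private coins. This gives one protocol with input $W_{ej}$, the same in both cases.

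For this protocol, the contribution to $a^*_{ej}$ is $I_*$ and the contribution to $a_{ej}$ is $(I_A+I_B)/2$. Averaging Lemma D.1 over the fixed values gives $a^*_{ej}\le420\,a_{ej}$. Together with (3) and (4), this yields
$$I(\Pi;W_{\mathrm{act}}\mid L,D)\le\frac{420\,c}{b}.$$
Comparing with (2) proves $c=\Omega(Nb)$. ∎
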